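\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\sm}{\mathsf m}
\newcommand{\sn}{\mathsf n}
\newcommand{\bR}{\mathbb R}
\newcommand{\nm}[1]{\|#1\|_{*}}

\begin{document}
\title{\textbf{Universality of the Edgeworth Correction and Optimal Rates for the Largest Eigenvalue of Unitary Ensembles with Arbitrary Weight}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the error in the Tracy--Widom approximation for the unitary ensemble of an arbitrary measure, with no smoothness assumption. If the error has a leading term of moderate growth, that term is, up to a change of location and scale, a combination of $s^2F_2'$ and $F_2''$. Its two coefficients are given by a universal formula in the centering and scaling constants. If there is no leading term, a universal form still appears on averaging over $n$. We also show that the rate $n^{-2/3}$ cannot be improved when the scale is a nonzero power of $n$. In general the fastest rate is $n^{-2}$, up to logarithms, and we construct a weight that attains it.
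\end{abstract}

\section{Introduction}

The Tracy--Widom law is applied to matrices of finite size, so one needs to know the size and the shape of the error. Choup \cite{Choup} computed the terms of order $n^{-1/3}$ and $n^{-2/3}$ for the Gaussian and Laguerre unitary ensembles (GUE and LUE). He found that, after tuning the centering, the two $n^{-2/3}$ terms are multiples of one function, and he conjectured a similar universality for other unitary ensembles. The rate $n^{-2/3}$ was established for classical ensembles in \cite{ElK,JM}. Bornemann \cite{Born} computed further terms and wrote them using derivatives of the limit law; see also \cite{TWcalc}. Liu, Mao and Zhang \cite{LMZ} recently obtained expansions to all orders for weights $e^{-nV}$ with $V$ a one-cut regular polynomial. These results rest on asymptotics of the orthogonal polynomials of a given analytic weight. They leave open whether other weights produce other corrections, and whether some weight converges faster.

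Classical probability has general answers to such questions. For a normalized sum of i.i.d.\ nonlattice variables with third cumulant $\kappa_3$, the error in the central limit theorem is
\[
-\tfrac16\kappa_3\,\Phi'''(x)\,n^{-1/2}+o(n^{-1/2}),
\]
so its shape does not depend on the summands \cite{Feller}. For maxima, the possible second order terms are classified in \cite{dHS,dHR}. We prove results of this kind for unitary ensembles.

Let $\mu$ be a positive measure on $\bR$ with infinite support and finite moments. Its unitary ensemble is the probability measure proportional to $\prod_{i<j}(x_i-x_j)^2\prod_{i=1}^n d\mu(x_i)$, and $F_n(t)$ is the probability that $\max x_i\le t$. We write $F$ for the Tracy--Widom distribution $F_2$ \cite{TW1},
\[
F(s)=\det(I-K_{\Ai})_{L^2(s,\infty)}=\exp\Big(-\int_s^\infty(x-s)q(x)^2dx\Big),
\]
where $q''=sq+2q^3$ and $q\sim\Ai$ at $+\infty$. Given $a_n>0$ and a nondecreasing sequence $b_n$, put
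\[
R_n(s)=F_n(b_n+a_ns)-F(s),\quad \Delta_n=\sup_s|R_n(s)|,\quad
h_n=\frac{b_{n+1}-b_n}{a_n},\quad \tau_n=\sum_{k<n}h_k .
\]
Our only standing assumption is
\begin{equation}\label{adm}
\Delta_n\to0,\qquad h_n\to0,\qquad \tau_n\to\infty .
\end{equation}
It says that the limit is Tracy--Widom, that adding one eigenvalue has a vanishing effect, and that a normalization is really needed.\footnote{Taking $b_n$ to be a quantile of $F_n$ makes it nondecreasing and changes $\Delta_n$ by at most a constant factor. If $\tau_n$ is bounded, then $a_n$ and $b_n$ converge by Lemma \ref{slow}, and so does $F_n$. This cannot happen when the moment problem for $\mu$ is determinate, since polynomials are then dense in $L^2(\mu)$ and the expected number of points in $(t,\infty)$ diverges.} Our first result bounds the rate from below.

\begin{thm}\label{lower}
There are absolute constants $c,N_0>0$ such that, for every $\mu$ satisfying \eqref{adm},
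\begin{enumerate}
\item[(a)] $\displaystyle\limsup_{n\to\infty} n^{2/3}\Delta_n\ge c\Big(\limsup_{n\to\infty}\frac{|\log a_n|}{\log n}\Big)^{2/3}$;
\item[(b)] $\Delta_n\ge n^{-2}(\log n)^{-N_0}$ for infinitely many $n$.
\end{enumerate}
\end{thm}

For GUE $a_n\asymp n^{-1/6}$, and for LUE $a_n\asymp n^{1/3}$. Part (a) shows that any such power law for the scale rules out a rate better than $n^{-2/3}$. When the scale is constant, much faster convergence is possible, and the exponent in (b) is sharp.

\begin{thm}\label{fast}
There is a probability measure with a continuous positive density which satisfies \eqref{adm} with $a_n=1$, $b_n\sim\log^2n$, and $\Delta_n=O(n^{-2}(\log n)^{N_1})$ for some $N_1$.
\end{thm}

To describe the shape of the error we need some notation. Let $\alpha(\tau)$ and $R(\tau,s)$ be the piecewise linear functions of $\tau$ equal to $\alpha_n=\log a_n$ and $R_n(s)$ at $\tau_n$. Let $h(\tau)=h_n$ on $(\tau_n,\tau_{n+1})$. A dot denotes $d/d\tau$. Let $G(s)$ be the probability that the Airy point process has exactly one point in $(s,\infty)$. A \emph{rate} is a nonincreasing positive sequence $\eps_n\to0$ such that $\eps_m/\eps_n\to1$ as $n\to\infty$, uniformly for $m\ge n$ with $\tau_m-\tau_n\le1$. If $nh_n\to\infty$, every negative power of $n$ is a rate.

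\begin{thm}\label{average}
Suppose that $\Delta_n=O(\eps_n)$ for a rate $\eps_n$. Then every weak-$*$ limit point in $L^\infty(\bR)$ of
\[
\frac1{\Lambda\eps_n}\int_{\tau_n}^{\tau_n+\Lambda}R(\tau,\cdot)\,d\tau,
\]
as $n\to\infty$ and then $\Lambda\to\infty$, is a linear combination of $F$, $F'$, $sF'$, $s^2F'$, $F''$ and $G$.
\end{thm}

Our main theorem identifies the coefficients when no averaging is needed.

\begin{thm}\label{main}
Suppose that, for a rate $\eps_n$ and a continuous function $E$ with $E(+\infty)=0$,
\[
F_n(b_n+a_ns)=F(s)+\eps_nE(s)+o(\eps_n)
\]
locally uniformly in $s$. Then there are constants $K$ and $H\ge0$ such that
\begin{equation}\label{KH}
\dot\alpha(\tau_n+\cdot)/\eps_n\to K,\qquad h(\tau_n+\cdot)^2/\eps_n\to H
\end{equation}
as distributions, and for some constants $c_0,c_1,\theta$,
\begin{equation}\label{formula}
E(s)=-\frac{24K+H}{60}\,s^2F'(s)+\frac{12K-7H}{120}\,F''(s)+(c_0+c_1s)F'(s)+\theta\,G(s).
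\end{equation}
If $E/F$ grows at most exponentially as $s\to-\infty$, then $\theta=0$.
\end{thm}

In particular $K=\lim\log(a_{n+1}/a_n)/(h_n\eps_n)$ and $H=\lim h_n^2/\eps_n$ whenever these limits exist. The term $(c_0+c_1s)F'$ is a change of location and scale. So Choup's universality holds for arbitrary weights, with two universal functions in place of one, and the weight enters only through the normalizing constants. In the expansions of \cite{Choup,Born,LMZ}, $E/F$ grows polynomially. We have not been able to exclude the term $G$ without a growth condition. Nor do we assert that every weight has a correction term; Theorem \ref{average} is our substitute when it has none.

The proofs of Theorems \ref{lower}, \ref{average} and \ref{main} use no asymptotics of orthogonal polynomials. They use a system of equations in $n$ and $t$ that holds for every weight. Weight-independent equations of this kind go back to Tracy and Widom \cite{TW2}; see also \cite{Rum,CZ}. Ours are those of a Stieltjes string \cite{KK}, and we interpolate linearly between consecutive degrees as in \cite{ELS,ELW}. The paper \cite{ELW} also proves converse theorems for the leading term at a fixed point. The new step here is a stability estimate for the system near its Tracy--Widom solution, which needs only a sup-norm bound on $R_n$.

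Section \ref{s2} contains the equations, and \S\ref{s3} the stability estimate. In \S\ref{s4} we deduce Theorems \ref{lower}, \ref{average} and \ref{main}. Theorem \ref{fast} is proved in the Appendix.

\section{Equations that do not involve the weight}\label{s2}

\subsection{Finite $n$}\label{s21}
Assume here that $\mu$ has a smooth positive density $w$. Let $\pi_n(z;t)$ be the monic orthogonal polynomials for $w$ restricted to $(-\infty,t]$, and let $D_n(t)$ be their squared norms. Then $F_{n+1}/F_n=D_n(t)/D_n(\infty)$, with $F_0=1$. Put
\[
M_n=\sum_{k<n}\frac{\pi_k(t;t)^2}{D_k(t)},\qquad B_n=F_n\,\pi_n(t;t)>0,\qquad C_n=F_nM_n .
\]
Differentiating the orthogonality relations in $t$ gives
\[
D_n'=w\,\pi_n(t;t)^2,\qquad \partial_t\pi_n(z;t)|_{z=t}=-w\,\pi_n(t;t)M_n .
\]
Hence $F_n'=wC_n$ and $B_n'/B_n=\partial_z\log\pi_n(z;t)|_{z=t}$. The definition of $M_n$ and the Christoffel--Darboux formula now read
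\begin{equation}\label{bilinear}
F_nC_{n+1}-F_{n+1}C_n=B_n^2/D_n(\infty),\qquad
B_{n-1}B_n'-B_nB_{n-1}'=D_{n-1}(\infty)F_nC_n .
\end{equation}

We interpolate using a parameter $\sigma\ge0$. At the \emph{corner} $\sigma=2n$ let $(A,B,C)=(F_n,B_n,C_n)$. On the \emph{step} $[2n,2n+1]$, keep $B$ fixed and move $(A,C)$ linearly to $(F_{n+1},C_{n+1})$. On $[2n+1,2n+2]$, keep $(A,C)$ fixed and move $B$ linearly to $B_{n+1}$. Set
\[
M=C/A,\qquad Y=B'/B,\qquad X=C'/(2C).
\]
Primes are derivatives in $t$, and $d$ is the differential in $\sigma$.

\begin{lemma}\label{exact}
We have $A'=wC$. There are positive measures $dm,dl$ in $\sigma$, independent of $t$, such that
\begin{equation}\label{system}
dM=(B/A)^2\,dm,\qquad dY=(AC/B^2)\,dl,\qquad d(MX)=Y\,dM .
\end{equation}
Moreover $F_{n+1}\le F_n$, both $X$ and $Y$ are nondecreasing in $\sigma$, and $(Y-X)/A$ is nonnegative and nonincreasing in $t$.
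\end{lemma}

\begin{proof}
The first two equations follow from \eqref{bilinear}, since $A\,\partial_\sigma C-C\,\partial_\sigma A$ and $B\,\partial_\sigma B'-B'\partial_\sigma B$ are constant on each linear piece. The first gives $dM'=2(Y-wM)\,dM$. Together with $2MX=M'+wM^2$, this gives the third. The inequality $F_{n+1}\le F_n$ holds because $D_n(t)\le D_n(\infty)$.

Since $M=0$ at $\sigma=0$, $X$ is an average of the earlier values of the nondecreasing function $Y$. So $X$ is nondecreasing and $X\le Y$. Finally $M(Y-X)=\int_0^\sigma M\,dY$, that is,
\[
\frac{Y-X}{A}(\sigma)=\int_0^\sigma\frac{C(\tilde\sigma)}{C(\sigma)}\,\frac{C(\tilde\sigma)}{B(\tilde\sigma)^2}\,dl(\tilde\sigma).
\]
The logarithmic $t$-derivative of the integrand is $2(X(\tilde\sigma)-X(\sigma))+2(X-Y)(\tilde\sigma)\le0$.
\end{proof}

For any smooth $\gamma(t)>0$, the conclusions of the lemma are unchanged by the \emph{change of gauge} $(B,C,w)\mapsto(B/\sqrt\gamma,\,C/\gamma,\,\gamma w)$.

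\subsection{The limiting solution}
The function $q$ is positive, and $q^2\sim|s|/2$ at $-\infty$ \cite{HM}. Define
\[
u=F'/F,\quad v=q'/q,\quad p=u/q^2,\quad y=u+v,\quad g=\log(Fq),\quad f=\log(FF').
\]
Painlev\'e II and the formula $u=q'^2-sq^2-q^4$ give
\begin{equation}\label{ids}
\begin{gathered}
u'=-q^2,\quad v'=q^2-p,\quad p'=-1-2pv,\quad p=v^2-s-q^2,\\
g'=y,\quad y'=-p,\quad f'=2y+p'/p=2u-1/p,\quad (F''/F)'=-2q^2y .
\end{gathered}
\end{equation}
Thus $(A,B,C)=(F,Fq,F')(t-\tau)$ solves \eqref{system} with $w=1$ and $dm=dl=d\tau$. The linearization at this solution will be expressed in the variables $(\tau,s)$, with $s=t-\tau$. Put $\cD=\partial_\tau-\partial_s$, and
\begin{align*}
\cL W&=\frac1{2p}\,\cD\,\partial_s\Big(\frac{\cD W'}{q^2}\Big)+\Big(\frac1p+\frac1{q^2}\Big)\cD W'-\frac{W'}u,\\
\cM(P,Q)&=Ps+Qp+\dot Pr_1+\dot Qr_2,\qquad r_1=\frac1{2p}-\frac u2,\quad r_2=u+\frac v2-\frac1{2p},
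\end{align*}
where $P,Q$ depend on $\tau$ only. For $W=u,\ su,\ s^2u,\ F''/F$, the quotient $W''/q^2$ equals $-2v$, $-2-2sv$, $2p-4s-2s^2v$, $2p-4vy$ respectively. Differentiating further with \eqref{ids}, we find for any $\beta(\tau)$, modulo functions of $\tau$ alone,
\begin{equation}\label{table}
\begin{gathered}
\cL(\beta u)\equiv0,\qquad \cL(-\beta su)\equiv\cM(4\dot\beta,2\dot\beta),\\
\cL(\beta F''/F)\equiv\cM(0,-4\beta),\qquad \cL(s^2u)\equiv10s+4p .
\end{gathered}
\end{equation}

\begin{lemma}\label{ode}
\begin{enumerate}
\item[(a)] The functions $1,s,p,r_1,r_2$ are linearly independent on every interval. So are $q^2,q^2y,(su)'$.
\item[(b)] If $W(s)$ is locally bounded, bounded near $+\infty$, and $\cL W$ is constant, then $W$ is a linear combination of $1,u,su,G/F$.
\item[(c)] As $s\to-\infty$, $G/F$ grows faster than every exponential.
\end{enumerate}
\end{lemma}

\begin{proof}
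(a) All these functions are analytic. At $-\infty$ we have $u\sim s^2/4$, $p\sim|s|/2$ and $v\to0$. At $+\infty$ we have $v\sim-\sqrt s$, $p\sim1/(2\sqrt s)$ and $u\to0$. In a vanishing combination, let $\kappa_1,\kappa_2$ be the coefficients of $r_1,r_2$. The $s^2$ term at $-\infty$ gives $\kappa_1=2\kappa_2$. At $+\infty$ the coefficient of $s$ must vanish, and the $\sqrt s$ term then gives $\kappa_1=3\kappa_2/2$. So $\kappa_1=\kappa_2=0$, and the other coefficients vanish too. The last three functions have orders $|s|,|s|^3,s^2$ at $-\infty$.

(b) As a solution of a regular linear ODE, $W$ is smooth. Write $W''=-2q^2z$. The equation $\cL W=c$ becomes $-q^2z''+2(q^4+u)z-W'=cu$, and its derivative is
\[
(z''+2vz'-4q^2z)'=c .
\]
For $W=u$ and $W=su$ the expression in parentheses equals $1$ and $3s$. After subtracting a combination of these two solutions, $\eta=qz$ therefore solves $\eta''=(s+6q^2)\eta$.

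This equation has solutions asymptotic to $\Ai$ and to $\Bi$ at $+\infty$. The second would give $|W''|\asymp s^{-1/2}$ with a fixed sign, which is excluded. The first is a multiple of $\partial_\lambda q_\lambda|_{\lambda=1}$, where $q_\lambda\sim\sqrt\lambda\Ai$ is the solution of Painlev\'e II that represents $\det(I-\lambda K_{\Ai})$ \cite{TW1}. It corresponds to $W=\partial_\lambda\log\det(I-\lambda K_{\Ai})|_{\lambda=1}=-G/F$. What remains of $W$ is linear in $s$ and bounded, hence constant.

(c) For this last solution, $(q^2z')'=4q^4z$, with $z\to\frac12$ and $q^2z'\to0$ at $+\infty$. Hence $z\ge\frac12$ everywhere, and $\eta$ does not decay at $-\infty$. Since $s+6q^2\sim2|s|$ there, $\eta$ grows faster than every exponential, and so does $G/F$.
\end{proof}

\section{Expansion of the equations at the edge}\label{s3}

Fix $L,\Lambda\ge1$. In this section implied constants depend only on $L$ and $\Lambda$, and so does the large constant $L'$. Put $\|R_m\|=\sup_{|s|\le L'}|R_m(s)|$. A \emph{window} is a set of consecutive positive indices whose $\tau_m$ span an interval $[\tau_-,\tau_+]$ of length between $1$ and $\Lambda$. We assume that, within the window,
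\begin{equation}\label{hyp}
\|R_m\|\le\eps,\qquad \sum h_m^3\le\eps,\qquad |\alpha_m-\alpha_{m'}|\le\delta:=\eps^{17/32},
\end{equation}
where $\eps$ is small. Let
\[
\varrho=\max_{m,m'}\int_{-L'}^{L'}|R_m-R_{m'}|\,ds,\qquad \Theta=h(\tau)^2/12,\qquad I=(\tau_-+\eps^{1/9},\tau_+-\eps^{1/9}).
\]
For a distribution $T$ on $I\times(-L,L)$, let $\nm T=\sup|\langle T,\psi\rangle|/\|\psi\|_{C^k}$. The supremum is over test functions, and $k$ is an absolute constant that may increase during the proof. We write $T\simeq T'$ if $\nm{T-T'}\lesssim\eps^{33/32}$. Note that $\eps^{33/32}=\delta\sqrt\eps\ge\delta^2$.

\begin{prop}\label{key}
Under \eqref{hyp}:
\begin{enumerate}
\item[(i)] $|\alpha_m-\alpha_{m'}|\lesssim\eps+\delta|\tau_m-\tau_{m'}|$ whenever $\tau_m,\tau_{m'}\in I$.
\item[(ii)] There are distributions $P(\tau),Q(\tau)$ such that
\begin{gather}
\partial_s\{\cL(R/F)+\cM(P,Q)\}\simeq0,\label{keyeq}\\
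\nm{P-4\dot\alpha-2\Theta}+\nm{Q-2\dot\alpha+2\Theta}\lesssim\sqrt{\varrho\eps}+\eps^{33/32}.\label{keyPQ}
\end{gather}
\end{enumerate}
\end{prop}

The proof occupies the rest of the section.

\subsection{A first approximation}
Convolving $\mu$ with a narrow Gaussian changes the finitely many $F_m$ arbitrarily little in the weak topology. Since $F$ is continuous, we may therefore assume that \S\ref{s21} applies.

Choose $n$ near the middle of the window. By an affine change of $t$ and a shift of $\tau$, arrange that $a_n=1$ and $b_n=\tau_n=0$. Then $b_m=\tau_m+O(\delta)$ and $h_m\le\eps^{1/3}$. Choose the gauge in which $C_n=F'$. Then $w=F_n'/F'$, so
\begin{equation}\label{gauge}
\int_0^t(w-1)\,dt=O(\eps).
\end{equation}
We have no other information about $w$.

Let $\tau(\sigma)$ equal $\tau_m$ on $[2m-1,2m]$ and be linear on steps. Below, $t$ ranges over a sufficiently large fixed compact interval. The parameter $\sigma$ ranges over the window, from whose ends we remove pieces of $\tau$-length $O(\eps^{1/8})$ finitely many times. An estimate holds \emph{weakly} if it holds after integration against any test function of $t$, with a constant proportional to its $C^k$ norm. Fix a test function $\chi\ge0$ supported in $(-1,1)$, with $\int\chi=1$.

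By \eqref{hyp}, $A=F(t-\tau)+O(\delta)$. We obtain estimates for the other functions from the monotonicity in Lemma \ref{exact}.

\emph{The function $C$.} The ratio $C_m/F'=F_m'/F_n'$ has logarithmic derivative $2(X_m-X_n)$, so it is monotone in $t$. Its average with respect to $dF_n$ over $[t,t\pm r]$ is $F'(t-\tau_m)/F'(t)+O(r+\delta/r)$. Taking $r=\eps^{1/4}$ gives
\[
C=F'(t-\tau)+O(\eps^{1/4}),\qquad M=u(t-\tau)+O(\eps^{1/4}).
\]

\emph{The function $B$.} For $t>t_1$ the ratio $B(t)/B(t_1)$ is nondecreasing in $\sigma$. By \eqref{system}, the ratio of the increments of $M(t)$ and $M(t_1)$ over a $\sigma$-interval is an average of $(B/A)^2(t)/(B/A)^2(t_1)$. Apply this to the intervals of $\tau$-length $\eps^{1/8}$ on either side of $\sigma$. We get
\begin{equation}\label{B0}
\log B=g(t-\tau)+c(\sigma)+O(\eps^{1/8}),
\end{equation}
where $c(\sigma)$ always denotes a quantity independent of $t$.

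\emph{The function $Y$.} At the corner $n$ we have $X_n=F''/(2F')$ exactly, and $(Y_n-X_n)/F_n$ is nonnegative and monotone. By \eqref{B0}, the average of $Y_n$ over $[t,t\pm r]$ is $y(t)+O(r+\eps^{1/8}/r)$. Hence $Y_n=y+O(\eps^{1/16})$. Now define $\zeta(\sigma)$ by
\[
\int\chi(t)\,(Y-y(t-\zeta))\,dt=0 .
\]
Then $\zeta$ is nondecreasing and constant on steps, and $\zeta=\tau+O(\eps^{1/8})$ by \eqref{B0}. The second equation in \eqref{system} gives $dY=(p(t-\zeta)+O(\eps^{1/8}))\,d\zeta$. Thus $Y=y(t-\tau)+O(\eps^{1/16})$ for all $\sigma$.

\emph{A better bound for $C$.} Integrate $d(MX)=Y\,dM$ from the corner $n$ and compare with the same equation for the limiting solution. After an integration by parts this gives $X=(F''/2F')(t-\tau)+O(\eps^{1/16})$. Consequently
\begin{equation}\label{C1}
C-F'(t-\tau)=O(\eps^{1/16})\quad\text{in the $C^1$ norm in $t$.}
\end{equation}
The function $C_m-\partial_tF((t-b_m)/a_m)$ thus has derivative $O(\eps^{1/16})$. It has a primitive of size $O(\eps)$, by $F_m'=wC_m$ and \eqref{gauge}. It is therefore $O(\sqrt{\eps\cdot\eps^{1/16}})=O(\delta)$, and so $C=F'(t-\tau)+O(\delta)$.

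\subsection{The staircase}
Define $\xi(\sigma)$ by $\int\chi(t)(M-u(t-\xi))\,dt=0$. Then $\xi$ is nondecreasing and constant off the steps, and $\xi=\tau+O(\delta)$. The point $(\xi,\zeta)$ traces a staircase near the diagonal. For a $\sigma$-interval $J$, let $|J|$ be its $\xi$-length. Put $\varphi=\zeta-\xi$ and
\[
U=M-u(t-\xi),\qquad W=\log A-\log F(t-\xi),\qquad Z=\log B-g(t-\zeta)-c(\sigma),
\]
with $c(\sigma)$ chosen so that $\int\chi Z=0$. By the definition of $\zeta$, also $\int\chi'Z=0$. We know that $U,W=O(\delta)$ and $\varphi,Z=O(\eps^{1/8})$.

By \eqref{gauge} and \eqref{C1}, $(w-1)(C-F'(t-\xi))=O(\delta^2)$ weakly. Linearizing $\log A$ and $C/A$, and using $A'=wC$, we obtain
\begin{equation}\label{WU}
W'=U+(w-1)\,u(t-\xi)+O(\delta^2)\quad\text{weakly}.
\end{equation}

Let $\langle\cdot\rangle_1$ and $\langle\cdot\rangle_2$ be averages in $t$ with weights $\chi q^2(t-\xi)$ and $\chi p(t-\zeta)$. The first two equations of \eqref{system} are exactly
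\begin{equation}\label{UZ}
dU=q^2(t-\xi)\Big(\frac{e^{\Psi_1}}{\langle e^{\Psi_1}\rangle_1}-1\Big)d\xi,\qquad
dZ'=p(t-\zeta)\Big(\frac{e^{\Psi_2}}{\langle e^{\Psi_2}\rangle_2}-1\Big)d\zeta,
\end{equation}
where
\begin{align*}
\Psi_1&=2g(t-\zeta)-2g(t-\xi)+2Z-2W,\\
\Psi_2&=f(t-\xi)-f(t-\zeta)+\log\big(1+U/u(t-\xi)\big)+2W-2Z .
\end{align*}
In an expression multiplying $d\xi$, the functions $q,y,\dots$ are evaluated at $t-\xi$. In one multiplying $d\zeta$, they are evaluated at $t-\zeta$. Put $\tilde y=y-\langle y\rangle_1$ and $\hat f'=f'-\langle f'\rangle_2$.

\begin{lemma}\label{Zsmall}
We have $Z=O(\delta)$ and $\varphi^2=O(\delta)$. Consequently
\begin{equation}\label{first}
dU=q^2(-2\varphi\tilde y+O(\delta))\,d\xi,\qquad dZ'=p\,(\varphi\hat f'+O(\delta))\,d\zeta .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi_*$ and $Z_*$ be the suprema of $|\varphi|$ and $|Z|$ on the current range, and let $\kappa=\delta+\varphi_*^2+Z_*^2$. Divide the first equation in \eqref{UZ} by $q^2$ and integrate over $J$. An integration by parts shows that the left side is $O(\delta)$, so
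\[
\int_J(Z-\varphi\,y)\,d\xi=c_J+O(\delta+\kappa|J|),
\]
with $c_J$ independent of $t$. Integration against $\chi'$ removes $Z$ and $c_J$. It replaces $y$ by $\int\chi p$, a smooth positive function of $\xi$. As $J$ is arbitrary, another integration by parts gives, for every smooth $\psi$,
\begin{equation}\label{meanphi}
\int_J\varphi\,\psi(\xi)\,d\xi=O(\delta+\kappa|J|).
\end{equation}
Since $\int\chi Z=0$, it follows that $c_J=O(\kappa)$ and $\int_JZ\,d\xi=O(\kappa)$.

Next, $d\zeta=d\xi+d\varphi$ and \eqref{meanphi} give $\int_J\varphi\,\psi(\zeta)\,d\zeta=O(\kappa)$. The second equation in \eqref{UZ} is $dZ'=p(\varphi\hat f'+O(\kappa+Z_*))\,d\zeta$. So the oscillation in $\sigma$ of $Z'$ over $J$, and hence that of $Z$, is $O(\kappa+Z_*(|J|+\varphi_*))$. Taking $|J|$ to be a small constant yields $Z_*\lesssim\kappa$, and therefore $Z_*\lesssim\delta+\varphi_*^2$.

Finally, $\zeta(\sigma)$ lies between its $d\xi$-averages over the two adjacent intervals with $|J|=\sqrt\delta$. By \eqref{meanphi}, $|\varphi|\lesssim\sqrt\delta+\varphi_*^2$ on a slightly smaller range. Starting from $\varphi_*\lesssim\eps^{1/8}$ and applying this twice proves the lemma.
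\end{proof}

\subsection{The steps are centered}
Put $S_m(s)=R_m/F-\alpha_msu$. At the corner $m$, Taylor's formula gives
\[
W=(\xi-b_m)u(s)+S_m(s)+O(\delta^2)\quad\text{weakly},\qquad s=t-\xi .
\]
Let $\psi(s)$ be a test function with $\int\psi q^2=0$, and let $J$ join the corners $i<j$. We compute the increment of $\int\psi(s)\,U(\sigma,s+\xi)\,ds$ over $J$ in two ways, from \eqref{WU} and from \eqref{first}. The term containing $w-1$ changes by $O(\eps|J|)$, by \eqref{gauge}. Hence
\begin{equation}\label{incr}
\int\psi\,(S_j-S_i)'\,ds=-2\Big(\int\psi q^2y\,ds\Big)\int_J\varphi\,d\xi+O(\delta^2+\delta|J|).
\end{equation}
Let $\rho=(\varrho+\delta^2)^{1/2}$, so that $\delta\le\rho\lesssim\sqrt\eps$. The contribution of $R_j-R_i$ to the left side is $O(\varrho)$. By Lemma \ref{ode}(a) we can choose $\psi$ so as to isolate either of the two remaining unknowns. Thus
\begin{equation}\label{pin}
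|\alpha_j-\alpha_i|+\Big|\int_J\varphi\,d\xi\Big|\lesssim\rho^2+\delta|J| ,
\end{equation}
which proves part (i).

Let $\tilde h_m=h_m+O(\delta)$ be the $\xi$-length of the $m$th step, and let $\varphi_m$ be the mean of $\varphi$ on it. Since $\zeta$ is constant there, the step contributes $\tilde h_m^3/12+\tilde h_m\varphi_m^2$ to $\int\varphi^2d\xi$. By Cauchy--Schwarz, $\sum h_m^2\lesssim\sqrt\eps$. Treating separately the steps with $\tilde h_m\lesssim\delta$, we get $\sum\tilde h_m^2\lesssim\sqrt\eps$ as well. Therefore $\sum|\tilde h_m^3-h_m^3|\lesssim\delta\sqrt\eps$.

Group the steps into consecutive blocks $J_i$, each ending as soon as its length is at least $\rho$. Then $\sum|J_i|^3\lesssim\eps$, and so $\sum|J_i|^2\lesssim\sqrt\eps$. By \eqref{pin} the mean of $\varphi$ over a block is $O(\rho)$. As $\zeta$ is monotone,
\[
|\varphi|\lesssim|J_{i-1}|+|J_i|+|J_{i+1}|\quad\text{on }J_i .
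\]
A step with $\tilde h_m\ge\rho$ has $\varphi_m=O(\rho)$, again by \eqref{pin}. The other steps have total length less than $2\rho$ in each block. Hence
\[
\sum\tilde h_m\varphi_m^2\lesssim\rho^2+\rho\sum|J_i|^2\lesssim\rho\sqrt\eps .
\]
We conclude that
\begin{equation}\label{phi2}
\sup|\varphi|\lesssim\eps^{1/3},\qquad \int\varphi^2(d\xi+d\zeta)\lesssim\eps .
\end{equation}
The bound for $d\zeta$ follows from the one for $d\xi$, because $\varphi^2(d\zeta-d\xi)=d\varphi^3/3$.

For a function $V(\sigma,t)$, define a distribution $[V]_\xi$ in $(\tau,t)$ by
\[
\langle[V]_\xi,\psi\rangle=\iint\psi(\xi,t)\,V\,dt\,d\xi,
\]
and define $[V]_\zeta$ in the same way. With $\Phi=[\varphi^2]_\xi$, the estimates above give
\begin{equation}\label{PhiTheta}
\nm{\Phi-\Theta}\lesssim\rho\sqrt\eps .
\end{equation}

\subsection{The linearized equation}
We now expand \eqref{UZ} to second order in $\varphi$:
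\begin{align}
dU/q^2&=\big(2Z-2W-2\varphi y+\varphi^2(y'+2\tilde y^2)+c(\sigma)\big)\,d\xi+\cdots,\label{e1}\\
dZ'/p&=\big(U/u+2W-2Z+\varphi f'+\tfrac12\varphi^2(f''+\hat f'^2)+c(\sigma)\big)\,d\zeta+\cdots.\label{e2}
\end{align}
The omitted terms are $O(|\varphi|^3+\delta|\varphi|+\delta^2)$ times $d\xi$ or $d\zeta$. By \eqref{phi2} their integrals are $O(\eps^{33/32})$.

The two equations involve different measures, which we must compare. Given a test function $\psi$, let $\psi_1$ be a primitive of $\psi$ in $\tau$. Then
\[
\int V\big(\psi(\zeta)\,d\zeta-\psi(\xi)\,d\xi\big)=-\int\big(\psi_1(\zeta)-\psi_1(\xi)\big)\,dV .
\]
Apply this to $V=U$ and $V=Z'$, using \eqref{first}. Apply it also to $V=\varphi^2$ and $V=\varphi$, integrating by parts once more. With $\Phi_1=[\varphi]_\xi$, the result is
\begin{equation}\label{switch}
\begin{gathered}
{}[U]_\zeta\simeq[U]_\xi+2\Phi q^2\tilde y,\qquad [Z']_\zeta\simeq[Z']_\xi-\Phi p\hat f',\\
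[\varphi^2]_\zeta\simeq\Phi,\qquad [\varphi]_\zeta\simeq\Phi_1-\tfrac12\dot\Phi .
\end{gathered}
\end{equation}
From here on the special functions are evaluated at $t-\tau$, and $\partial_\tau$ is taken at fixed $t$. Put
\[
\sm=[U]_\zeta+(w-1)u,\qquad \sn=[Z']_\xi .
\]
By \eqref{WU} and \eqref{switch},
\begin{equation}\label{mW}
[W']_\zeta\simeq\sm,\qquad [W']_\xi\simeq\sm-2\Phi q^2\tilde y .
\end{equation}

Differentiating \eqref{e1} and \eqref{e2} in $t$ removes $c(\sigma)$ and gives
\begin{align*}
\partial_t\big(\partial_\tau[U]_\xi/q^2\big)&\simeq2\sn-2[W']_\xi-2\Phi_1y'+\Phi(y''+4\tilde yy'),\\
\partial_t\big(\partial_\tau[Z']_\zeta/p\big)&\simeq\partial_t([U]_\zeta/u)+2[W']_\zeta-2[Z']_\zeta+[\varphi]_\zeta f''+\Phi(\tfrac12f'''+\hat f'f'').
\end{align*}
Insert \eqref{switch} and \eqref{mW}. The terms containing $\tilde y$ cancel because $v'-y'=q^2$. Those containing $\hat f'$ cancel because $(p'/p)'=f''+2p$. We are left with
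\begin{align}
2\sn&\simeq\partial_t(\partial_\tau\sm/q^2)+2\sm-w'-2(\Phi_1-\dot\Phi)p+\Phi(p'+2),\label{n1}\\
\partial_t(\partial_\tau\sn/p)+2\sn&\simeq\partial_t(\sm/u)+2\sm-w'+(\Phi_1+\tfrac12\dot\Phi)f''-\Phi(\tfrac12f'''+f''p'/p).\label{n2}
\end{align}

Now substitute \eqref{n1} into \eqref{n2}. The operator on the left of \eqref{n2} maps $-\beta(\tau)p$ to $\beta f''$, and it maps $-w'/2$ to $-w'$. So both $\Phi_1$ and the unknown weight drop out. After all terms are moved to the left, the coefficients of $\Phi$ and $\dot\Phi$ are
\begin{gather*}
-\Big(\frac{p''}{2p}\Big)'+p'+2+\frac{f'''}2+\frac{f''p'}p=2(s-p)',\\
\Big(\frac{p'+2}{2p}-\frac32f'\Big)'=2(r_1-r_2)' .
\end{gather*}
The terms in $\sm$ form $\partial_s\cL W_0$, where $W_0$ is any $s$-primitive of $\sm$. Therefore
\begin{equation}\label{lin}
\partial_s\{\cL W_0+\cM(2\Phi,-2\Phi)\}\simeq0 .
\end{equation}

\subsection{Conclusion}
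It remains to identify $\sm$. On the $m$th step, $A$ is the linear interpolation of $F_m$ and $F_{m+1}$. Taylor's formula gives, weakly and with $s=t-\xi$,
\[
W=\beta(\sigma)u+S(\sigma,s)+T(\sigma)F''/F+O(\delta^2+\delta h_m+h_m^3).
\]
Here $\beta$ is a scalar, $S$ is the linear interpolation of $S_m$ and $S_{m+1}$, and $T=\frac12(\tau-\tau_m)(\tau_{m+1}-\tau)$. The error term integrates to $O(\eps^{33/32})$.

To pass from $d\xi$ to $d\tau$, take $\sigma_1,\sigma_2$ with $\xi(\sigma_1)=\tau(\sigma_2)=x$. Then $|\tau(\sigma_1)-\tau(\sigma_2)|\lesssim\delta$. If these points lie in the steps $i$ and $j$, then
\[
T(\sigma_1)-T(\sigma_2)=O(\delta(\delta+h_i+h_j)),
\]
and the integral of this bound over $x$ is $O(\eps^{33/32})$. By \eqref{incr}, the same bound holds for $\int\psi\,(S(\sigma_1)-S(\sigma_2))'ds$ when $\psi$ annihilates $q^2$ and $q^2y$. If $\psi$ annihilates only $q^2$, \eqref{pin} adds an error $O(\rho^2)$. Also $T\simeq\Theta$, since $T$ has mean $h_m^2/12$ on each step.

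Recall that $q^2=-u'$ and $2q^2y=-(F''/F)'$. Together with \eqref{mW}, these facts give
\[
\sm\simeq\partial_s\Big\{\beta_1(\tau)u+\frac RF-\alpha su+(\Theta-\Phi+\Pi)\frac{F''}F\Big\}
\]
for some distributions $\beta_1(\tau)$ and $\Pi(\tau)$ with $\nm\Pi\lesssim\rho\sqrt\eps$. By \eqref{table}, equation \eqref{lin} is now \eqref{keyeq} with
\[
P=4\dot\alpha+2\Phi,\qquad Q=2\dot\alpha-2\Phi-4(\Theta-\Phi+\Pi).
\]
The bound \eqref{keyPQ} follows from \eqref{PhiTheta}. This proves Proposition \ref{key}.\qed

\section{Rates of convergence and the Edgeworth term}\label{s4}

\subsection{Control of the normalizing constants}
Proposition \ref{key} assumes bounds on $h_m$ and $\alpha_m$. We show that these follow from bounds on $R_m$.

\begin{lemma}\label{slow}
If $\Delta_n\to0$ and $h_n\to0$, then for each $\Lambda$ we have $a_m/a_n\to1$ as $n\to\infty$, uniformly for $m\ge n$ with $\tau_m-\tau_n\le\Lambda$.
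\end{lemma}

\begin{proof}
Suppose that $m\ge n\to\infty$, $(b_m-b_n)/a_n\to\beta<\infty$, and $a_m/a_n\to r\in[0,\infty]$. Since $F_m\le F_n$, we get $F((s-\beta)/r)\le F(s)$ for all $s\ne\beta$. As $F$ is strictly increasing on $\bR$, this forces $r=1$. So $a_m/a_n\to1$ uniformly up to the first $m$, if there is one, with $b_m-b_n>(\Lambda+1)a_n$. At that index $\tau_m-\tau_n>\Lambda$ when $n$ is large.
\end{proof}

Take $L=1$ and $\Lambda=4$ for now, so that all constants are absolute. By Lemma \ref{ode}(a) there are test functions of $s$ dual to $1,s,p,r_1,r_2$. Testing \eqref{keyeq} with them shows that $\nm P+\nm Q\lesssim\Delta+\eps^{33/32}$, where $\Delta=\max\|R_m\|$ over the window. Since $\varrho\lesssim\Delta\le\eps$, \eqref{keyPQ} then gives
\begin{equation}\label{both}
\nm\Theta+\nm{\dot\alpha}\lesssim\sqrt{\Delta\eps}+\eps^{33/32}.
\end{equation}

Consider only $n$ so large that $h_m\le1$ for all $m\ge n$. Put $\Delta^*(n)=\sup_{m\ge n}\|R_m\|$ and
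\[
\cE(n)=\sup\Big\{\sum_{i\le m<j}h_m^3+|\alpha_j-\alpha_i|^{32/17}:\ n\le i\le j,\ \tau_j-\tau_i\le1\Big\}.
\]
Both quantities are nonincreasing and tend to $0$. Let $n[\ell]$ be the first index $m$ with $\tau_m\ge\tau_n+\ell$.

\begin{lemma}\label{iterate}
There is an absolute constant $N$ such that, if $0<\ell\le1$ and $\cE(n)+\Delta^*(n)\le(\ell/2)^N$, then
\[
\cE(n[\ell])\le\tfrac12\cE(n)+(2/\ell)^N\Delta^*(n).
\]
\end{lemma}

\begin{proof}
Let $n[\ell]\le i\le j$ with $\tau_j-\tau_i\le1$. The window of indices $m\ge n$ with $\tau_m\in[\tau_i-\ell,\tau_i+2]$ satisfies \eqref{hyp}, with $\eps$ a constant multiple of $\cE(n)+\Delta^*(n)$. If $N$ is large, $I$ contains $[\tau_i-\ell/2,\tau_j+\frac12]$. Testing $\Theta\ge0$ with a cutoff function in \eqref{both} gives
\[
\sum_{i\le m<j}h_m^3\lesssim\ell^{-k}\big(\sqrt{\Delta^*(n)\eps}+\eps^{33/32}\big).
\]
Next let $r=\eps^{1/(4k+4)}$, and average $\alpha$ against bump functions of width $r$ at $\tau_i$ and $\tau_j$. By Proposition \ref{key}(i), the averages are within $O(\delta r)$ of $\alpha_i$ and $\alpha_j$. By \eqref{both}, they differ by $O(r^{-k}\eps)=O(\delta r)$. So $|\alpha_j-\alpha_i|^{32/17}\lesssim\eps r$. For large $N$, the lemma follows from the arithmetic--geometric mean inequality.
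\end{proof}

\subsection{Proof of Theorem \ref{lower}}
We use the following consequence of H\"older's inequality:
\begin{equation}\label{count}
\text{if }\ \sum h_m\ge\ell\ \text{ and }\ \sum h_m^3\le\eps,\ \text{ the sums have at least }\ell^{3/2}\eps^{-1/2}\text{ terms.}
\end{equation}

(a) Suppose that $\Delta_n\le Dn^{-2/3}$ for all large $n$. Take $n_0$ large and let $n_{j+1}=n_j[1]$, so that $\tau_{n_j}\sim j$. Define
\[
e_0=\cE(n_0)+2^{N+1}Dn_0^{-2/3},\qquad e_{j+1}=\tfrac12e_j+2^NDn_j^{-2/3}.
\]
The sequence $e_j$ is nonincreasing and dominates $\Delta^*(n_j)$. By Lemma \ref{iterate} it also dominates $\cE(n_j)$. By \eqref{count}, $n_{2j}\ge j(2e_j)^{-1/2}$. The recursion then gives
\[
e_{3j}\le2^{-j}e_0+O(Dj^{-2/3}e_j^{1/3}).
\]
Iterating along powers of $3$ and using monotonicity, we get $e_j\lesssim D^{3/2}/j$ for all large $j$.

Now sum the bound \eqref{both} for $\dot\alpha$ over a partition of unity in $\tau$ at unit scale. This gives $|\alpha_n|\le O(D^{3/2}\log\tau_n)+O_\mu(1)$. Since $\tau_n\le n$ eventually, $\limsup|\log a_n|/\log n\lesssim D^{3/2}$, which is (a).

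(b) Let $N_0=2N+7$, and suppose that $\Delta_n\le n^{-2}(\log n)^{-N_0}$ for all large $n$. Put $\ell_j=j^{-2}$ and $e_j=c_*(3/4)^j$, with $c_*$ so small that $2e_j\le(\ell_j/2)^N$ for all $j\ge1$. Let $n_{j+1}=n_j[\ell_j]$. We claim that, if $n_1$ is large enough, then for all $j$
\[
\cE(n_j)\le e_j,\qquad (2/\ell_j)^N\Delta^*(n_j)\le e_j/4 .
\]
Assume this for $j$. Lemma \ref{iterate} gives the first inequality for $j+1$. By \eqref{count}, $n_{j+1}\ge j^{-3}(2e_j)^{-1/2}$, so for large $j$ we have $\log n_{j+1}\gtrsim j$ and $\Delta^*(n_{j+1})\lesssim j^{6-N_0}e_{j+1}$. This gives the second inequality for all $j$ beyond an absolute constant. For the finitely many other $j$ it holds when $n_1$ is large. The claim follows.

Thus $\tau_{n_{j+1}}-\tau_{n_j}\le\ell_j+e_j^{1/3}$, which is summable. This contradicts $\tau_n\to\infty$.\qed

\subsection{Proofs of Theorems \ref{average} and \ref{main}}
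In both cases $R_n=O(\eps_n)$ on compact sets, so $\Delta^*(n)=O(\eps_n)$. Since $\eps_{n[1]}/\eps_n\to1$, Lemma \ref{iterate} with $\ell=1$ gives $\cE(n)=O(\eps_n)$. Hence, for any $L$ and $\Lambda$, Proposition \ref{key} applies to windows around $\tau_n$ with $\eps$ a constant multiple of $\eps_n$.

Let $\mathsf R$ be a local weak-$*$ limit point of $R(\tau_n+\tau,s)/\eps_n$. Testing \eqref{keyeq} with the dual functions shows that $P/\eps_n$ and $Q/\eps_n$ converge along the same subsequence. Their limits $\mathsf P,\mathsf Q$ are fixed linear combinations of $\tau$-derivatives of the functions $\int\psi(s)\mathsf R(\tau,s)\,ds$, for finitely many fixed test functions $\psi$. On $\bR^2$ we have
\begin{equation}\label{limit}
\partial_s\{\cL(\mathsf R/F)+\cM(\mathsf P,\mathsf Q)\}=0 .
\end{equation}

For Theorem \ref{average}, $\mathsf R$ is bounded by a constant independent of the subsequence. Integrate \eqref{limit} in $\tau$ against $\Lambda^{-1}\mathbf 1_{[0,\Lambda]}*\chi$. Each derivative of this function has $L^1$ norm $O(1/\Lambda)$. So all terms containing a $\tau$-derivative vanish as $\Lambda\to\infty$, and every limit point $E$ of the averages satisfies
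\[
\cL(E/F)\in\operatorname{span}\{1,s,p\}.
\]
By \eqref{table} we can subtract a combination of $s^2F'$ and $F''$ from $E$ to make $\cL(E/F)$ constant. Lemma \ref{ode}(b) completes the proof.

For Theorem \ref{main}, $\mathsf R=E$ does not depend on $\tau$. So $\mathsf P$ and $\mathsf Q$ are constants determined by $E$. Moreover $\varrho=o(\eps_n)$, so \eqref{keyPQ} gives \eqref{KH} with
\[
\mathsf P=4K+H/6,\qquad \mathsf Q=2K-H/6 .
\]
By \eqref{limit}, $\cL(E/F)\equiv-\mathsf Ps-\mathsf Qp$ modulo constants. By \eqref{table}, one solution is
\[
E=-\frac{\mathsf P}{10}\,s^2F'+\Big(\frac{\mathsf Q}4-\frac{\mathsf P}{10}\Big)F'',
\]
which is the sum of the first two terms of \eqref{formula}. Lemma \ref{ode}(b) supplies the other terms, and a multiple of $F$ is excluded by $E(+\infty)=0$. All terms of $E/F$ other than $\theta G/F$ grow polynomially, so the last assertion follows from Lemma \ref{ode}(c).\qed

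\subsection{Fine tuning}
We compare \eqref{formula} with the classical cases, where $\eps_n=n^{-2/3}$. For GUE, $b_n=\sqrt{2n}$ and $a_n=2^{-1/2}n^{-1/6}$, so $H=1$ and $K=-1/6$. For LUE with a fixed parameter, $b_n=4n+\mathrm{const}$ and $a_n=2(2n)^{1/3}$, so $H=2^{4/3}$ and $K=H/12$. The first two terms of \eqref{formula} are then
\[
\frac1{20}\Big(s^2F'-\frac32F''\Big)\qquad\text{and}\qquad-\frac H{20}\big(s^2F'+F''\big),
\]
in agreement with \cite{Choup,Born}.

Choup replaces $b_n$ by $b_{n+c}$. Besides a term of order $n^{-1/3}$, this adds $\frac12c^2HF''$ to the coefficient of $n^{-2/3}$. With shifts $c_G$ and $c_L$, the two expressions above become proportional exactly when $10c_G^2-\frac32=1-10c_L^2$. This is his condition $c_G^2+c_L^2=\frac14$.

\appendix
\section{Proof of Theorem \ref{fast}}

We take the Jacobi matrix to be a finite difference version of $d^2/dx^2+x$ on a grid that becomes dense very quickly. For $k\ge-1$ let $x_k=\log^2(k+3)$ and $l_k=x_{k+1}-x_k$, and for $k\ge0$ let $m_k=(l_{k-1}+l_k)/2$. Then $l_k\sim2k^{-1}\log k$ and $l_k-l_{k-1}=O(l_k^2)$. Write $\psi_k^+=(\psi_{k+1}-\psi_k)/l_k$, and define polynomials in $z$ by
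\begin{equation}\label{rec}
\psi_{-1}=0,\qquad \psi_0=m_0^{-1/2},\qquad \psi_k^+-\psi_{k-1}^+=m_k(z-x_k)\psi_k .
\end{equation}
Then $p_k=\sqrt{m_k}\,\psi_k$ satisfies the recurrence of orthonormal polynomials, with off-diagonal coefficients $c_k=1/(l_k\sqrt{m_km_{k+1}})$.

\subsection{Comparison with Airy functions}
For real $z$ put
\[
V_1=\Ai(z-x_k),\qquad V_2=\Bi(z-x_k),\qquad \omega_k=\exp\big(\tfrac23(z-x_k)_+^{3/2}\big).
\]
We consider only $k$ with $l_k^2(1+|z-x_k|)$ small, and put $\nu_k=l_k^3(1+|z-x_k|)^2$. By Taylor's formula, $V_1$ and $V_2$ satisfy \eqref{rec} with errors $O(\nu_k/\omega_k)$ and $O(\nu_k\omega_k)$. Also
\[
\pi(V_1^+V_2-V_1V_2^+)=1+O(l_k^2(1+|z-x_k|)).
\]
Define
\[
\gamma_1(k)=\pi(\psi^+V_2-\psi V_2^+),\qquad \gamma_2(k)=-\pi(\psi^+V_1-\psi V_1^+).
\]
Up to the factor just estimated, $\psi=\gamma_1V_1+\gamma_2V_2$ at both $k$ and $k+1$. With $\Gamma_k=|\gamma_1(k)|+\omega_k^2|\gamma_2(k)|$, we get
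\begin{equation}\label{gron}
|\gamma_1(k)-\gamma_1(k-1)|+\omega_k^2|\gamma_2(k)-\gamma_2(k-1)|\lesssim\nu_k\Gamma_{k-1}.
\end{equation}
The $\nu_k$ are summable and $\omega_k$ is nonincreasing. So $\gamma_1(k)$ and $\gamma_2(k)$ converge locally uniformly in $z$, to continuous limits that do not vanish together. Set
\[
w(z)=\big(\gamma_1(\infty)^2+\gamma_2(\infty)^2\big)^{-1},\qquad d\mu=w(z)\,dz .
\]

We check that the $p_k$ are orthonormal for $\mu$, by the method of \cite{Car}. It is classical \cite{Akh} that, for $\operatorname{Im}\beta>0$, the density
\[
\frac{\operatorname{Im}\beta}{\pi\,|c_kp_{k+1}(z)-\beta p_k(z)|^2}
\]
has the same moments of order at most $2k$ as any measure for which the $p_j$ are orthonormal. For $\beta=(1/l_k+i\sqrt{x_k})/m_k$ this density is $\pi^{-1}\sqrt{x_k}/((\psi_k^+)^2+x_k\psi_k^2)$. By the oscillatory asymptotics of $\Ai$ and $\Bi$, it tends to $w$ locally uniformly. Each moment is eventually constant in $k$, so all powers of $z$ are uniformly integrable and the moments pass to the limit.

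\subsection{The kernel at the edge}
Let $b_n=(x_{n-1}+x_n)/2$ and $a_n=1$, and put $I_n=[b_n-\log n,\,b_n+\log n]$. We write $\epsilon$ for any quantity bounded by $n^{-2}$ times a fixed power of $\log n$.

Choose $n_0$ with $x_{n_0}=b_n-2\log n+O(1)$; then $n_0\asymp n$. Let $z\in I_n$. For $k\le n_0+1$ we have $z>x_k$, so $\psi_k$ is positive and increasing in $k$ by \eqref{rec}. At $k=n_0$ we have $V_2^+<0$, and both $V_1/V_2$ and $|V_1^+/V_2^+|$ are $O(\omega_{n_0}^{-2})$. Hence $\gamma_1(n_0)>0$ and $\Gamma_{n_0}\lesssim\gamma_1(n_0)$. Since $\sum_{k\ge n_0}\nu_k=\epsilon$, \eqref{gron} gives for $k\ge n_0$
\[
\gamma_1(k)=\gamma_1(n_0)(1+\epsilon),\qquad |\gamma_2(k)|\lesssim\gamma_1(n_0)\big(\omega_{n_0}^{-2}+\epsilon\,\omega_k^{-2}\big).
\]
As $\omega_{n_0}\ge\exp(c(\log n)^{3/2})$ for some $c>0$, we obtain the Plancherel--Rotach type formula
\[
\sqrt{w(z)}\,\psi_k(z)=\Ai(z-x_k)+\epsilon\qquad(0\le k<n,\ z\in I_n).
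\]
For $k<n_0$ it holds because both sides are of size $\epsilon$, by monotonicity in $k$.

The correlation kernel of the ensemble is $\sqrt{w(z)w(z')}\sum_{k<n}m_k\psi_k(z)\psi_k(z')$. Up to $\epsilon$ in trace norm on $L^2(I_n)$, it therefore equals $\sum_{k<n}m_k\Ai(z-x_k)\Ai(z'-x_k)$. This is a Riemann sum, with cells $[x_k-l_{k-1}/2,\,x_k+l_k/2]$, for
\[
\int_{-\infty}^{b_n}\Ai(z-x)\Ai(z'-x)\,dx=K_{\Ai}(z-b_n,z'-b_n).
\]
The first moment of a cell about $x_k$ is $O(l_k^3)$. So each cell with $k\ge n_0$ contributes an error in trace norm of $l_k^3$ times a power of $\log n$, and the remaining cells are negligible. The two operators on $L^2(I_n)$ thus differ by $\epsilon$ in trace norm.

\subsection{Conclusion}
Choose $n_1\asymp n$ with $x_{n_1}=b_n+\frac12\log n+O(1)$. For $z\ge b_n+\log n$ and $k\le n_1$ we have $z-x_k\ge\frac13\log n$. By \eqref{rec}, $\psi$ then at least doubles over every $x$-interval of length $4(\log n)^{-1/2}$ in this range. Hence $\psi_k\le e^{-c(\log n)^{3/2}}\psi_{n_1}$ for $k<n$. Since $\int\psi_{n_1}^2d\mu=1/m_{n_1}=O(n)$, the expected number of eigenvalues to the right of $I_n$ is $O(n^{-2})$. The same is true for the Airy process shifted by $b_n$.

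For trace class operators $0\le T_1,T_2\le I$ one has $|\det(I-T_1)-\det(I-T_2)|\le\|T_1-T_2\|_1$. It follows that $F_n(t)=F(t-b_n)+\epsilon$ for $t\in I_n$. Both $F(-\log n)$ and $1-F(\log n)$ are $O(n^{-2})$, so monotonicity extends the estimate to all $t$. Finally $h_n=m_n\to0$ and $\tau_n\sim\log^2n$, so \eqref{adm} holds.\qed

\end{document}
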